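\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Proposition \ref{prop:arc}}
\newtheorem*{introB}{Theorem \ref{thm:loop}}
\newtheorem*{introC}{Proposition \ref{prop:finite}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\lp}{\mu^{\mathrm{loop}}}
\newcommand{\dl}{|{\det}|}
\newcommand{\Det}{|\mathrm{Det}|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

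\title{The SLE$_2$ loop measure from chordal SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Benoist and Dub\'edat proved that there is a conformally covariant family of measures on the simple loops of Riemann surfaces (a Malliavin-Kontsevich-Suhov loop measure) with central charge $-2$. We give a short proof, in which all that is needed about SLE concerns the chordal process in a simply-connected domain. We factor out the weight of a middle piece of a chordal SLE, close this piece into a loop with a second SLE, and check that the result does not depend on the piece. There is no scaling limit and no natural parametrization. The argument works for every central charge $c\leq 0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Benoist and Dub\'edat (\cite{BD}, Theorem 1.1). That theorem provides a measure on the simple loops of each Riemann surface, in a way compatible with all conformal embeddings. It is the case $c=-2$ of the following statement.

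\begin{thm}\label{thm:main}
For every $c\leq0$, and in particular for $c=-2$, there is a non-zero $c$-locally conformally covariant loop measure (Definition \ref{def:lcc}).
\end{thm}

Kontsevich and Suhov \cite{KS} conjectured existence and uniqueness for each central charge $c\leq1$. Existence is due to Werner \cite{Wer} for $c=0$, to Benoist and Dub\'edat for $c=-2$ (see also Kassel and Kenyon \cite{KK}), and to Zhan \cite{ZhanLoop} in general. For $0<c\leq 1$ the measure also arises from conformal loop ensembles \cite{KW}. Uniqueness was proved by Baverez and Jego \cite{BJ}. Our contribution is thus the proof, and not the measure.

The idea comes from the lattice picture, where the weight of a path or of a loop is the weight of any of its subarcs $x$, times the weight of the remainder in the domain slit by $x$. In the continuum, the second factor is the unnormalized chordal SLE measure $\mu$. We recover the first factor by division. To do so we restrict ourselves to \emph{admissible} subarcs, whose two ends are hitting points, one for the path and one for its reversal. Each path has countably many of them. Informally, the first step is as follows.

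\begin{introA}
In a bounded domain $D$ there is a measure $m_D$ on admissible arcs with the following property. An SLE which starts from the tip of any slit, and traces an arc $\alpha$ and then an arc $x$, has weight $m_D(dx)\,\mu(d\alpha)$, up to an explicit Brownian loop term.
\end{introA}

The Markov property shows that the quotient defining $m_D$ does not depend on what comes after $x$, and reversibility shows that it does not depend on what comes before. We are then free to join the two ends of $x$ to each other.

\begin{introB}
The measure $m_D(dx)\,\mu_{D\sm x}(dy)$ is obtained from a measure $\rho_D$ on loops $\ell=xy$ by summing over the admissible subarcs $x$ of $\ell$. The family $\rho_D$ is conformally invariant and obeys the same restriction rule as chordal SLE.
\end{introB}

Both steps are identities between measures. The only estimate in the paper is a comparison of Poisson kernels, which gives local finiteness.

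\begin{introC}
In an annulus $A$, the non-contractible loops have finite and positive mass under $\rho_A$.
\end{introC}

The proof in \cite{BD} goes through the scaling limit of the uniform spanning tree in an annulus, which requires tightness, convergence to $\SLE_8$ and convergence of determinants. We neither use nor reprove these convergence results. The closest earlier work is Zhan's \cite{ZhanLoop}, from which we take the principle that, given an arc of the loop, the rest should be a chordal SLE. Zhan integrates two-sided whole-plane SLE over its marked points and divides by the Minkowski content of the loop. He relies on the existence of this content \cite{LR}, on the decomposition of chordal SLE into two-sided radial SLEs, on the reversibility of whole-plane $\SLE_\kappa(2)$, and on a computation of the conformal distortion of the latter process. Since we mark a loop in only countably many ways, counting measure takes the place of Minkowski content, and none of these ingredients is needed. Zhan's method does yield more, namely rooted loops and the range $0<c\leq1$.

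Several other ideas are borrowed. The definition of SLE in a general domain is Lawler's \cite{Law09,Law11}, and weights for several paths go back to \cite{KL}. Comparing stopped SLEs through ratios of partition functions, and Lemma \ref{lem:det}, follow Dub\'edat \cite{Dub}. Recovering the joint law of two paths from their conditional laws is in the spirit of \cite{MS}. The reduction to annuli is from \cite{KS}, and the trivialization of the determinant bundle by Laplacian determinants is from \cite{BD}. For $c=0$, Bauer \cite{Bau} gave a different construction from chordal SLE, by way of boundary bubbles.

Section \ref{sec:back} contains the definitions and the classical results we use. In Section \ref{sec:cut} we write the Markov property of SLE as a product formula. The measure $m_D$ is built in Section \ref{sec:arc}. In Section \ref{sec:loop} we build the loop measure and prove Theorem \ref{thm:main}.

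\section{Background}\label{sec:back}

We fix $c\leq 0$, and define $\kappa\in(0,8/3]$ and $h>0$ by
$$
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad h=\frac{6-\kappa}{2\kappa}.
$$
For $c=-2$ we have $\kappa=2$ and $h=1$.

\subsection{Loops on Riemann surfaces}\label{sec:surf}

Let $\Lo(\Sigma)$ be the space of unoriented simple loops on a Riemann surface $\Sigma$, with the topology of uniform convergence up to reparametrization. It is separable and metrizable. An \emph{annulus} is a doubly-connected surface $A$ of finite modulus, and $\Lo^\times(A)$ is the set of its non-contractible simple loops. The sets $\Lo^\times(A)$, $A\subset\Sigma$, form an open cover of $\Lo(\Sigma)$. The intersection $\Lo^\times(A_1)\cap\Lo^\times(A_2)$ is a union, hence a countable union, of sets $\Lo^\times(A')$ with $A'\subset A_1\cap A_2$.

\subsection{The determinant line bundle}

We recall the definitions of \cite{KS}, Section 2, in the notation of \cite{BD}. Let $S$ be a finite disjoint union of annuli. A smooth conformal metric on $S$ is \emph{well-behaved} if near each end it is isometric to a flat cylinder $(0,\varepsilon)\times\R/2\pi\Z$. The oriented line $\dl_S$ is spanned by positive vectors $[g]$, one for each well-behaved metric, subject to
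$$
[e^{2\sigma}g]=e^{S_L(g,\sigma)}[g],\qquad
S_L(g,\sigma)=-\frac1{12\pi}\int_S\Big(\frac12|\nabla_g\sigma|^2+K_g\sigma\Big)dA_g .
$$
The fiber of the bundle $\Det_\Sigma$ over a loop $\ell$ is $\dl_A\otimes\dl_{A\sm\ell}^{-1}$, where $A\subset\Sigma$ is any annulus with $\ell\in\Lo^\times(A)$.

Two choices $A'\subset A$ are identified as follows. Well-behaved metrics $g,g_\ell,g',g'_\ell$ on $A$, $A\sm\ell$, $A'$, $A'\sm\ell$ form a \emph{neutral collection} if, for some neighborhoods $U\Subset U'\Subset A'$ of $\ell$,
\begin{equation}\label{eq:neutral}
g=g_\ell\ \text{ and }\ g'=g'_\ell\ \text{ off }U,\qquad g=g'\ \text{ and }\ g_\ell=g'_\ell\ \text{ on }U'.
\end{equation}
For such a collection one sets $[g]\otimes[g_\ell]^{-1}=[g']\otimes[g'_\ell]^{-1}$. The same rule identifies the fiber with the line $\dl_\Sigma\otimes\dl^{-1}_{\Sigma\sm\ell}$ used in \cite{BD}. The section over $\Lo^\times(A)$ given by the flat metrics on $A$ and $A\sm\ell$ is declared to be continuous.

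A measure with values in $\Det_\Sigma^{\otimes c}$ is given locally as a product $\theta^{\otimes c}\rho$, where $\theta$ is a positive continuous section and $\rho$ is a positive measure, with the rule $(f\theta)^{\otimes c}\rho=\theta^{\otimes c}(f^c\rho)$. It is locally finite if these measures $\rho$ are.

\begin{defn}\label{def:lcc}
A \emph{$c$-locally conformally covariant loop measure} assigns to each Riemann surface $\Sigma$ a locally finite measure $\lambda_\Sigma$ on $\Lo(\Sigma)$ with values in $\Det_\Sigma^{\otimes c}$, so that every conformal embedding $\Sigma'\hookrightarrow\Sigma$ pulls $\lambda_\Sigma$ back to $\lambda_{\Sigma'}$.
\end{defn}

\subsection{Brownian loops and determinants}

Let $\lp$ be the Brownian loop measure \cite{LW}, which is conformally invariant. Throughout, $\Omega$ is an open subset of the sphere $\hC$ whose complement contains an arc. We write $\Lambda_\Omega(K,F)$ for the mass of the loops in $\Omega$ that meet both $K$ and $F$. It is finite when $K$ and $F$ are at positive distance (see \cite{FL}). Set
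$$
w_\Omega(K,F)=\exp\Big(\frac c2\Lambda_\Omega(K,F)\Big)\in(0,1]
$$
in that case, and $w_\Omega(K,F)=0$ otherwise. This is symmetric in $K$ and $F$. Sorting the loops according to whether they meet $K$ gives
\begin{equation}\label{eq:w}
w_\Omega(K\cup K',F)=w_\Omega(K,F)\,w_{\Omega\sm K}(K',F).
\end{equation}

For a well-behaved metric $g$ on $S$, let $\zeta_g$ be the spectral zeta function of the Dirichlet Laplacian $\Delta_g$. It is meromorphic on $\C$ and regular at $0$, and $\det\Delta_g=\exp(-\zeta_g'(0))$. The boundary terms of the Polyakov-Alvarez formula \cite{OPS} vanish for well-behaved metrics, so that $\det\Delta_{e^{2\sigma}g}=e^{2S_L(g,\sigma)}\det\Delta_g$. Hence
$$
\theta_A(\ell)=\Big(\frac{\det\Delta_{g_\ell}}{\det\Delta_g}\Big)^{1/2}[g]\otimes[g_\ell]^{-1},\qquad\ell\in\Lo^\times(A),
$$
does not depend on the metrics $g$ on $A$ and $g_\ell$ on $A\sm\ell$. This section is preserved by conformal isomorphisms. It is continuous, because for flat metrics the prefactor is a continuous function of the moduli of the two components of $A\sm\ell$.

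The next lemma is a variant of Proposition 2.1 in \cite{Dub}.

\begin{lem}\label{lem:det}
Let $A'\subset A$ be bounded planar annuli and $\ell\in\Lo^\times(A')\cap\Lo^\times(A)$. Then
$$
\theta_A(\ell)^{\otimes c}=w_A(\ell,A\sm A')\,\theta_{A'}(\ell)^{\otimes c}.
$$
\end{lem}

\begin{proof}
Take a neutral collection. Up to a time change of the loops, the loop measure of the diffusion generated by $\Delta_g$ is $\lp$, whatever the conformal metric $g$ (see \cite{Dub,APPS}). Let $\tau_g$ be the duration of a loop for this diffusion, with the convention that $\tau_g^z=0$ for all $z$ if the loop leaves the domain of $g$. By the definition of the loop measure, for $\Re z>1$,
$$
\int\tau_g^z\,d\lp=\int_0^\infty \tau^{z-1}\operatorname{Tr}(e^{\tau\Delta_g})\,d\tau=\Gamma(z)\zeta_g(z).
$$
The same holds for the three other metrics. So $Z=\zeta_g-\zeta_{g_\ell}-\zeta_{g'}+\zeta_{g'_\ell}$ satisfies
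$$
\Gamma(z)Z(z)=\int\big(\tau_g^z-\tau_{g_\ell}^z-\tau_{g'}^z+\tau_{g'_\ell}^z\big)\,d\lp .
$$
By \eqref{eq:neutral}, the integrand vanishes unless the loop stays in $A$, meets $U$ and leaves $U'$. Such loops have finite mass. By dominated convergence the integral is holomorphic for $\Re z>0$, where the identity therefore persists, and it tends to $\Lambda_A(\ell,A\sm A')$ as $z\downarrow0$. Since $\Gamma(z)\sim1/z$, we get $Z'(0)=\Lambda_A(\ell,A\sm A')$. Finally, $\theta_A/\theta_{A'}=e^{Z'(0)/2}$ by definition.
\end{proof}

\subsection{Chordal SLE}

An \emph{arc} $x$ is an injective path $[0,1]\to\C$, up to increasing reparametrization. It runs from $x_-$ to $x_+$, and $xy$ denotes concatenation.

All our marked boundary points will be prime ends located on a slit, that is, at a point near which the complement of $\Omega$ coincides with an arc. If the point is an end of this arc, it defines a single prime end, called a \emph{tip}. A \emph{coordinate} at a marked point $p$ is a conformal map $\xi_p$ from a neighborhood of $p$ in $\Omega$ onto a neighborhood of $0$ in the upper half-plane, sending $p$ to $0$ and the slit into $\R$. Only its germ matters, so one coordinate serves for all domains that agree near $p$. By Schwarz reflection, any other coordinate has the form $k\xi_p+O(\xi_p^2)$ with $k>0$. A quantity has \emph{weight} $j$ at $p$ if this change multiplies it by $k^{-j}$.

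Let $T$ be a simply-connected domain with Green function $G_T$ and marked points $p\neq q$. The boundary Poisson kernel
$$
H_T(p,q)=\lim_{z\to p,\ z'\to q}\frac{G_T(z,z')}{\Im\xi_p(z)\,\Im\xi_q(z')}\in(0,\infty)
$$
has weight $1$ at $p$ and $q$. Let $\PP_T^{p,q}$ be the law of chordal $\SLE_\kappa$ from $p$ to $q$, and put
$$
\mu_T^{p,q}=H_T(p,q)^h\,\PP_T^{p,q}.
$$
The SLE curve is an arc which lies in $T$ except for its ends \cite{RS}. Its law is conformally invariant and has the domain Markov property at stopping times. We use three further classical facts.

\begin{itemize}
\item \emph{Restriction} (\cite{LSW,LW}; see \cite{Law09,Law11} for this form). Among simply-connected domains, $Q_\Omega=\mu_\Omega^{p,q}$ obeys the rule
\begin{equation}\label{eq:R}
Q_{\Omega\sm F}(d\gamma)=w_\Omega(\gamma,F)\,Q_\Omega(d\gamma)\tag{R}
\end{equation}
whenever $F$ is at positive distance from the marked points.

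\item \emph{Change of target} (\cite{SW}). Let $u$ be the curve up to a stopping time. On the event that the target has not been reached, the measure
\begin{equation}\label{eq:target}
H_{T\sm u}(u_+,q)^{-h}\,\mu_T^{p,q}(du)
\end{equation}
does not depend on $q$. In the upper half-plane, this says that SLE aimed at $q\in\R$ is SLE aimed at $\infty$ weighted by the local martingale $\big(g_t'(q)/(g_t(q)-W_t)^2\big)^h$.

\item \emph{Reversibility} (\cite{ZhanRev}). The reversal of $\mu_T^{p,q}$ is $\mu_T^{q,p}$.
\end{itemize}

In \eqref{eq:target} the tip $u_+$ is variable. The coordinate at such a tip may be any measurable function of the arcs involved, and changing it multiplies the measure by a density. In each identity below, the same coordinate is used in all factors that involve a given tip, and the two sides have the same total weight there. The choice of coordinates is therefore irrelevant.

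\section{Cutting SLE paths}\label{sec:cut}

\subsection{Arrivals and departures}

Fix a countable family $\Rr$ of closed subsets of $\C$ that contains the horizontal and vertical lines with rational coordinate.

\begin{defn}
An arc $x$ \emph{ends with an arrival} if $x_+$ is an isolated point of $x\cap R$ for some $R\in\Rr$. It \emph{starts with a departure} if its reversal ends with an arrival. It is \emph{admissible} if it does both.
\end{defn}

Each of the two conditions depends only on an arbitrarily short end piece of $x$. A decomposition $\gamma=uv$ of an arc is an \emph{arrival} of $\gamma$ if $u$ ends with an arrival, and a \emph{departure} of $\gamma$ if $v$ starts with a departure.

Arrivals are dense along any arc: in a given subarc, take the first visit to a rational line that separates its ends. They are also countable, since each one is the first visit to some $R\in\Rr$ after a rational time at which the arc is off $R$. For SLE, parametrized by capacity, this lists the arrivals as a sequence of stopping times, from which we discard repetitions. Departures are dense and countable by symmetry.

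Given a measure $Q$ on arcs, we write $Q(du\rhd dv)$ for the measure on pairs obtained by summing over all arrivals:
$$
\int\Phi(u,v)\,Q(du\rhd dv)=\int Q(d\gamma)\sum_{\text{arrivals }\gamma=uv}\Phi(u,v).
$$
Likewise $Q(du\lhd dv)$ sums over departures, and $Q(d\alpha\lhd dx\rhd d\beta)$ sums over the decompositions $\gamma=\alpha x\beta$ with $x$ admissible. The two cuts may be made in either order.

For a tip $p$ of a simply-connected domain $T$, let $\nu_T^p(du)$ be the sum of the measures \eqref{eq:target} over all arrivals. It is a measure on arcs that start at $p$ and end with an arrival inside $T$. It has weight $h$ at $p$ and $-h$ at $u_+$, and it involves no target.

\subsection{General domains}

\begin{lem}\label{lem:paths}
The measures $\mu^{p,q}_\Omega$ and $\nu^p_\Omega$ extend to all $\Omega$ with tips $p\neq q$ (respectively, with a tip $p$), in such a way that both obey \eqref{eq:R}. The reversal of $\mu_\Omega^{p,q}$ is $\mu_\Omega^{q,p}$, and these measures are non-zero if $\Omega$ is connected. Moreover,
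\begin{align}
\mu_\Omega^{p,q}(du\rhd dv)&=\nu_\Omega^p(du)\,\mu_{\Omega\sm u}^{u_+,q}(dv),\label{eq:M1}\\
\nu_\Omega^{p}(du\rhd dv)&=\nu_\Omega^p(du)\,\nu_{\Omega\sm u}^{u_+}(dv).\label{eq:M2}
\end{align}
\end{lem}

From now on we omit the superscripts when the endpoints are clear.

\begin{proof}
In a simply-connected domain $T$, \eqref{eq:M1} is the Markov property at each arrival. Cutting $v$ at a further arrival, and dividing by the mass of the last piece, gives \eqref{eq:M2}. Next, let $T'=T\sm F$ be simply connected, with $F$ away from $p$. Choose a target $q$ on the slit, so close to $p$ that $F$ is also away from $q$. By \eqref{eq:R} for $\mu$, \eqref{eq:M1} and \eqref{eq:w},
$$
\nu_{T'}(du)\,\mu_{T'\sm u}(dv)=w_T(uv,F)\,\nu_T(du)\,\mu_{T\sm u}(dv)=w_T(u,F)\,\nu_T(du)\,\mu_{T'\sm u}(dv).
$$
Integrating out $v$ shows that $\nu$ also obeys \eqref{eq:R} among simply-connected domains.

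We extend $Q=\mu$ and $Q=\nu$ as in \cite{Law11}. Let $\gamma$ be an arc which lies in $\Omega$ except for its marked ends. A \emph{tube} for $\gamma$ is a simply-connected domain $T\subset\Omega$ such that $\Omega\sm T$ is at positive distance from $\gamma$. If $V$ is the interior of a simple polygon with rational vertices that surrounds $\gamma$ closely, then the complement of $V\cap\Omega$ is connected, so the component of $V\cap\Omega$ in which $\gamma$ runs is a tube. Thus countably many domains provide arbitrarily thin tubes for all $\gamma$, and any two tubes for $\gamma$ contain a third one from this list.

On the set of arcs for which $T$ is a tube, define
$$
Q_\Omega(d\gamma)=w_\Omega(\gamma,\Omega\sm T)^{-1}\,Q_T(d\gamma).
$$
If $T'\subset\Omega'\subset\Omega$, then \eqref{eq:w} gives $w_\Omega(\gamma,\Omega\sm T')=w_\Omega(\gamma,\Omega\sm\Omega')\,w_{\Omega'}(\gamma,\Omega'\sm T')$. For $\Omega'=T$ this shows that the definition is consistent, and for general $\Omega'$ it proves \eqref{eq:R}. Reversibility is inherited from the tubes. If $\Omega$ is connected, some arc joins $p$ to $q$, so there is a tube and $\mu_\Omega\neq0$.

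Finally, by \eqref{eq:R} and \eqref{eq:w}, replacing $\Omega$ by $T$ multiplies both sides of \eqref{eq:M1} and \eqref{eq:M2} by $w_\Omega(uv,\Omega\sm T)$. These identities therefore hold wherever $T$ is a tube for $uv$, and hence everywhere.
\end{proof}

The measures $\mu$ and $\nu$ are built from Riemann maps and loop masses, and depend measurably on the arcs removed from the domain. Tubes and cuts can be enumerated measurably (for cuts, by the Lusin-Novikov theorem). So each measure or kernel below becomes finite after multiplication by a positive measurable function. We may thus use the theorems of Fubini and Radon-Nikodym, and we may cancel a kernel from both sides of an identity wherever it is not the zero measure.

\section{A measure on arcs}\label{sec:arc}

In this section and the next, $D$ is a bounded connected open subset of $\C$. It remains connected when finitely many disjoint arcs contained in it are removed.

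\begin{prop}\label{prop:arc}
There is a unique $\sigma$-finite measure $m_D$ on admissible arcs in $D$, of weight $-h$ at both ends, such that for every arc $s\subset D$,
\begin{equation}\label{eq:arc}
\nu^{s_+}_{D\sm s}(d\alpha\lhd dx)=w_D(s,x)\,m_D(dx)\,\mu^{s_+,x_-}_{D\sm(s\cup x)}(d\alpha).
\end{equation}
It is non-zero and invariant under reversal.
\end{prop}

\begin{proof}
The last kernel in \eqref{eq:arc} is non-zero when $s$ and $x$ are disjoint. So $m_D$ is already determined by \eqref{eq:arc} for the segments $s$ with rational ends. Let $\mathcal S$ be a countable family of arcs in $D$ that contains these segments and is stable under reversal. It is enough to obtain \eqref{eq:arc} for $s\in\mathcal S$, since any given arc can be included in $\mathcal S$. Put
$$
N_s(d\alpha,dx)=w_D(s,x)^{-1}\,\nu^{s_+}_{D\sm s}(d\alpha\lhd dx),\qquad
\Pi_s(x,d\alpha)=\mu_{D\sm(s\cup x)}^{s_+,x_-}(d\alpha),
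$$
with $\Pi_s(x,\cdot)=0$ if $x$ meets $s$. For $t\in\mathcal S$, let $\overline N_t(dx,d\beta)$ and $\overline\Pi_t(x,d\beta)$ be the same objects with all arcs reversed, so that $\beta$ runs from $x_+$ to $t_-$. We choose the coordinates at $x_\pm$ as functions of $x$ alone.

\smallskip
\emph{Reading one path in both directions.} Let $s,t\in\mathcal S$ be disjoint. By \eqref{eq:M1} and \eqref{eq:R},
$$
\mu^{s_+,t_-}_{D\sm(s\cup t)}(d\alpha\lhd dx\rhd d\beta)
=\nu_{D\sm(s\cup t)}(d\alpha\lhd dx)\,\mu_{D\sm(s\alpha x\cup t)}(d\beta)
=J\,N_s(d\alpha,dx)\,\overline\Pi_t(x,d\beta),
$$
where $J=w_D(s,x)\,w_{D\sm s}(\alpha x,t)\,w_{D\sm(x\cup t)}(s\alpha,\beta)$. Expanding $w_D(s\alpha x,t)$ in two ways by \eqref{eq:w} gives $w_D(s,t)\,w_{D\sm s}(\alpha x,t)=w_D(x,t)\,w_{D\sm x}(s\alpha,t)$. With one more use of \eqref{eq:w},
$$
J=\frac{w_D(s,x)\,w_D(x,t)}{w_D(s,t)}\;w_{D\sm x}(s\alpha,\beta t).
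$$
This is symmetric in $a=(s,\alpha)$ and $b=(t,\beta)$. By reversibility, the same measure is therefore also equal to $J\,\overline N_t(dx,d\beta)\,\Pi_s(x,d\alpha)$. Call $a$ and $b$ \emph{compatible} if the arcs $s\alpha$ and $\beta t$ are disjoint; in that case $J>0$. Dividing by $J$, and summing over $s$ and $t$, we get
\begin{equation}\label{eq:two}
N(da,dx)\,\overline\Pi(x,db)=\overline N(dx,db)\,\Pi(x,da)\qquad\text{on compatible pairs.}
\end{equation}

\smallskip
\emph{Separating the variables.} Given $x$ and any two values $a,a'$, the set of $b$ compatible with both has positive mass under $\overline\Pi(x,\cdot)$. Indeed, $a$ and $a'$ stay away from $x_+$, so we can take $t$, and a tube from $x_+$ to $t_-$, in a neighborhood of $x_+$ that they avoid. The same holds with the two ends exchanged.

Let $m_0$ be a finite measure with respect to which the $x$-marginals of $N$ and $\overline N$ are absolutely continuous. A set of pairs $(a,x)$ that is null for $m_0(dx)\Pi(x,da)$ is null for the right side of \eqref{eq:two}, and hence for $N$, by the previous paragraph. With the symmetric statement, this gives finite densities $f$ and $\bar f$ such that
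$$
N=f(a,x)\,m_0(dx)\,\Pi(x,da),\qquad \overline N=\bar f(x,b)\,m_0(dx)\,\overline\Pi(x,db).
$$
Now \eqref{eq:two} says that $f(a,x)=\bar f(x,b)$ for almost all compatible pairs. For almost every $x$, $a$ and $a'$, we can thus find $b$ with $f(a,x)=\bar f(x,b)=f(a',x)$. Hence $f$ is almost everywhere a function $f(x)$ of $x$ alone, and $\bar f(x,b)=f(x)$ almost everywhere.

Set $m_D=fm_0$. The formula for $N$ is \eqref{eq:arc}. The formula for $\overline N$ says that the reversal of $m_D$ satisfies \eqref{eq:arc} too, so it equals $m_D$. The left side of \eqref{eq:arc} is non-zero, so $m_D\neq0$.
\end{proof}

The measure $m_D$ inherits the two basic properties of $\nu$.

\begin{lem}\label{lem:ext}
The family $m_D$ obeys \eqref{eq:R}, and
\begin{equation}\label{eq:M3}
m_D(dx\rhd du)=m_D(dx)\,\nu^{x_+}_{D\sm x}(du).
\end{equation}
\end{lem}

\begin{proof}
Let $D'=D\sm F$ be a subdomain and $s\subset D'$. Multiply \eqref{eq:arc} by $w_{D\sm s}(\alpha x,F)$. By \eqref{eq:w},
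$$
w_D(s,x)\,w_{D\sm s}(\alpha x,F)=w_{D'}(s,x)\,w_D(x,F)\,w_{D\sm(s\cup x)}(\alpha,F).
$$
So \eqref{eq:R} for $\nu$ and $\mu$ shows that $w_D(x,F)\,m_D(dx)$ satisfies \eqref{eq:arc} in $D'$. It is therefore $m_{D'}$.

For \eqref{eq:M3}, apply in turn \eqref{eq:M2}, \eqref{eq:arc} and \eqref{eq:R}:
\begin{align*}
\nu_{D\sm s}(d\alpha\lhd dx\rhd du)
&=w_D(s,x)\,m_D(dx)\,\mu_{D\sm(s\cup x)}(d\alpha)\;w_{D\sm x}(s\alpha,u)\,\nu_{D\sm x}(du)\\
&=w_D(s,xu)\,m_D(dx)\,\nu_{D\sm x}(du)\,\mu_{D\sm(s\cup xu)}(d\alpha).
\end{align*}
The second line uses $w_D(s,x)\,w_{D\sm x}(s\alpha,u)=w_D(s,xu)\,w_{D\sm(s\cup x)}(\alpha,u)$ and \eqref{eq:R} for $\mu$. On the other hand, \eqref{eq:arc} applied to the arc $xu$ expresses the left side as
$$
w_D(s,xu)\,m_D(dx\rhd du)\,\mu_{D\sm(s\cup xu)}(d\alpha).
$$
Cancelling gives \eqref{eq:M3} on the set where $xu$ avoids $s$. Let $s$ run over the rational segments.
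\end{proof}

\section{The loop measure}\label{sec:loop}

\subsection{Closing an arc}

Define
$$
M_D(dx,dy)=m_D(dx)\,\mu_{D\sm x}^{x_+,x_-}(dy).
$$
The weights cancel at both tips, so $M_D$ involves no choice of coordinates. We view it as a measure on pairs $(\ell,x)$, where $\ell=xy$ is an oriented simple loop and $x$ is one of its countably many admissible subarcs.

\begin{thm}\label{thm:loop}
There is a unique measure $\rho_D$ on oriented simple loops in $D$ such that, for all measurable $\Phi\geq0$,
\begin{equation}\label{eq:loop}
\int\Phi(\ell,x)\,dM_D=\int\rho_D(d\ell)\sum_{x\subset\ell\ \mathrm{admissible}}\Phi(\ell,x).
\end{equation}
The family $\rho_D$ obeys \eqref{eq:R}, and $\phi_*\rho_D=\rho_{D'}$ for every conformal isomorphism $\phi:D\to D'$.
\end{thm}

\begin{proof}
Let $\rho_0$ be a finite measure with the same null sets as the $\ell$-marginal of $M_D$. Then $M_D$ has a density $f(\ell,x)$ with respect to $\rho_0(d\ell)$ times counting measure on the admissible subarcs of $\ell$. We must show that $f$ does not depend on $x$.

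By \eqref{eq:M1} and \eqref{eq:M3},
$$
M_D(dx,du\rhd dv)=m_D(dx)\,\nu_{D\sm x}(du)\,\mu_{D\sm xu}(dv)=M_D(dx\rhd du,dv).
$$
With respect to $\rho_0(d\ell)$ times counting measure on the decompositions $\ell=xuv$ with $x$ and $xu$ admissible, the left side has density $f(\ell,x)$ and the right side has density $f(\ell,xu)$. So for almost every $\ell$, the value $f(\ell,x)$ does not change when $x$ is extended forward. As $M_D$ is invariant under reversal, it does not change when $x$ is extended backward either. Thus $f(\ell,\cdot)$ takes the same value on any two nested admissible arcs.

Now let $x$ and $x'$ be any admissible subarcs of $\ell$. Since arrivals and departures are dense, $x$ and $x'$ contain short admissible subarcs that lie in a common admissible arc. Hence $f(\ell,x)=f(\ell,x')=:f(\ell)$, and $\rho_D=f\rho_0$ satisfies \eqref{eq:loop}. For uniqueness, take $\Phi$ supported on one measurably chosen subarc of each loop.

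Removing a set $F$ from $D$ multiplies $M_D$ by $w_D(x,F)\,w_{D\sm x}(y,F)=w_D(\ell,F)$. This proves \eqref{eq:R}.

Finally, the only ingredient in the definition of $\mu$, $\nu$ and $m_D$ that is not conformally invariant is the family $\Rr$. If $\Rr$ is enlarged, then $\nu$ is unchanged on the arcs that already ended with an arrival. By \eqref{eq:arc}, $m_D$ is unchanged on the arcs that were already admissible, and so by \eqref{eq:loop} $\rho_D$ is unchanged. Given $\phi$, use in $D$ the rational lines and the closures of their preimages, and in $D'$ the rational lines and the closures of their images. Then $\phi$ carries the whole construction in $D$ to the one in $D'$.
\end{proof}

From here on we forget orientations, and regard $\rho_D$ as a measure on $\Lo(D)$.

\subsection{The mass of an annulus}

\begin{prop}\label{prop:finite}
For every bounded planar annulus $A$, we have $0<\rho_A(\Lo^\times(A))<\infty$.
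\end{prop}

By conformal invariance we may assume that $A=\{\varepsilon<|z|<1\}$. We will compare closing an arc with joining it to two distant tips. Fix a rational $r\in(0,\varepsilon/2)$. Let $\X$ be the set of arcs in the unit disc that run from $\{\Re z=-2r\}$ to $\{\Re z=2r\}$ and otherwise stay strictly between these lines. These arcs are admissible. Let
$$
D=\{|z|<3\}\sm([-3,-2]\cup[2,3]),
$$
a simply-connected domain with tips $\pm2$, and put $D_\pm=D\cap\{\pm\Re z>2r\}$. For $x\in\X$, let $T_\pm$ be the component of $(D\sm x)\cap\{\pm\Re z>0\}$ that contains $D_\pm$. It is simply connected, because $x$ meets the imaginary axis, and it agrees with $D\sm x$ near $x_\pm$ and near $\pm2$.

\begin{lem}\label{lem:poisson}
There is a constant $C$, depending only on $r$, such that for all $x\in\X$,
$$
H_{\hC\sm x}(x_+,x_-)\leq C\,H_{T_-}(-2,x_-)\,H_{T_+}(x_+,2).
$$
\end{lem}

\begin{proof}
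Let $B_\pm$ be the disc of radius $r$ around $x_\pm$. Let $e_\pm(z)$ be the probability that Brownian motion started at $z$ leaves $B_\pm$ before hitting $x$, and let $e'_\pm$ be the limit of $e_\pm(z)/\Im\xi_{x_\pm}(z)$ as $z\to x_\pm$.

Write $G=G_{\hC\sm x}$, normalized to have singularity $-\log|z-z'|$, and let $\omega_z$ be harmonic measure on $x$ seen from $z$. The logarithmic capacity of $x$ is at least a quarter of its diameter, hence at least $r$. So for $z\in\partial B_+$ and $z'\in\partial B_-$ we have $G(z,\infty)\leq\log(3/r)$, and
$$
G(z,z')=G(z,\infty)+\int\log\frac{|\eta-z'|}{|z-z'|}\,\omega_z(d\eta)\leq2\log(3/r).
$$
By the maximum principle in each variable, $G(z,z')\leq2\log(3/r)\,e_+(z)\,e_-(z')$ on $B_+\times B_-$. Therefore $H_{\hC\sm x}(x_+,x_-)\leq2\log(3/r)\,e'_+e'_-$.

By symmetry, it remains to bound $H_{T_+}(x_+,2)$ from below by a constant times $e'_+$. Write $(z-x_+)/r=X+iY$ and consider the harmonic function
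$$
\psi=X+\tfrac12(X^2-Y^2).
$$
On $x\cap B_+$ we have $-1\leq X\leq0$, so $\psi\leq0$. On $\partial B_+$ we have $\psi=X+X^2-\frac12$, which is at most $\frac32$ everywhere and at most $-\frac3{16}$ where $X\leq\frac14$. Start a Brownian motion at $z=x_++\delta$ with $0<\delta<r$, where $\psi>0$. Let $e^*(z)$ be the probability that it leaves $B_+$ before hitting $x$, and does so at a point with $X>\frac14$. Optional stopping gives
$$
0\leq\tfrac32\,e^*(z)-\tfrac3{16}\big(e_+(z)-e^*(z)\big),\qquad\text{that is,}\qquad e^*(z)\geq e_+(z)/9.
$$
On this event the motion stays in $T_+$ until it reaches the set $E=\{|\eta|\leq\frac32,\ \Re\eta\geq\frac94r\}$, a compact subset of $D_+$ which does not depend on $x$. Since $D_+\subset T_+$, for $z'$ near $2$ we get
$$
G_{T_+}(z,z')\geq\tfrac19\,e_+(z)\,\min_{\eta\in E}G_{D_+}(\eta,z').
$$
Divide by $\Im\xi_{x_+}(z)\,\Im\xi_2(z')$, and let $\delta\to0$ and $z'\to2$. The Poisson kernel of $D_+$ with pole at $2$ is bounded below on $E$, which gives the claim.
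\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Every arc $x\subset A$ can be completed by some arc $y$ to a non-contractible simple loop. All arcs from $x_+$ to $x_-$ in a tube for $y$ do the same, and they have positive mass under $\mu_{A\sm x}$. As $m_A\neq0$, \eqref{eq:loop} gives $\rho_A(\Lo^\times(A))>0$.

For finiteness, write \eqref{eq:arc} in the disc $\{|z|<4\}$ with $s=[-3,-2]$, and restrict it to $D$ by \eqref{eq:R}. Together with \eqref{eq:M1}, this gives
$$
\mu_D^{-2,2}(d\alpha\lhd dx\rhd d\beta)=m_D(dx)\,\mu_{D\sm x}(d\alpha)\,\mu_{D\sm\alpha x}(d\beta).
$$
Since $w\leq1$, the rule \eqref{eq:R} shows that our measures increase with the domain. So for $x\in\X$ the right side is at least $m_D(dx)\,\mu_{T_-}(d\alpha)\,\mu_{T_+}(d\beta)$. A path has at most one decomposition $\alpha x\beta$ with $x\in\X$, $\alpha$ in $T_-$ and $\beta$ in $T_+$, because $x$ must be the passage through the strip $\{|\Re z|<2r\}$ that contains all its visits to the imaginary axis. Hence
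\begin{equation}\label{eq:mass}
\int_\X H_{T_-}(-2,x_-)^h\,H_{T_+}(x_+,2)^h\,m_D(dx)\leq H_D(-2,2)^h<\infty.
\end{equation}
Every loop of $\Lo^\times(A)$, with either orientation, has a subarc in $\X$. By \eqref{eq:loop} and monotonicity in the domain,
$$
\rho_A(\Lo^\times(A))\leq\rho_D(\Lo^\times(A))\leq\int_\X\big|\mu_{D\sm x}^{x_+,x_-}\big|\,m_D(dx)\leq\int_\X H_{\hC\sm x}(x_+,x_-)^h\,m_D(dx),
$$
where $|\cdot|$ denotes total mass. This is finite by Lemma \ref{lem:poisson} and \eqref{eq:mass}.
\end{proof}

\subsection{Passing to Riemann surfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a bounded planar annulus $A$, define a bundle-valued measure on $\Lo^\times(A)$ by
$$
\lambda_A^\times=\theta_A^{\otimes c}\,\rho_A|_{\Lo^\times(A)}.
$$
Both factors are invariant under all conformal isomorphisms (Theorem \ref{thm:loop}), including those that exchange the two boundary components. So $\lambda^\times_A$ is well defined for an annulus in any surface. If $A'\subset A$ and $\Lo^\times(A')\subset\Lo^\times(A)$, we may take $A$ to be planar, and then \eqref{eq:R} and Lemma \ref{lem:det} give, on $\Lo^\times(A')$,
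$$
\lambda_{A'}^\times=\theta_{A'}^{\otimes c}\,w_A(\ell,A\sm A')\,\rho_A=\theta_A^{\otimes c}\rho_A=\lambda_A^\times.
$$
By Section \ref{sec:surf}, the measures $\lambda_A^\times$, $A\subset\Sigma$, therefore agree on overlaps, and they glue to a unique measure $\lambda_\Sigma$ on $\Lo(\Sigma)$. It is locally finite and non-zero by Proposition \ref{prop:finite}.

A conformal embedding $\Sigma'\hookrightarrow\Sigma$ maps each annulus $A\subset\Sigma'$ isomorphically onto an annulus of $\Sigma$. The pull-back of $\lambda_\Sigma$ thus agrees with $\lambda_{\Sigma'}$ on each set $\Lo^\times(A)$, and hence on $\Lo(\Sigma')$.
\end{proof}

\end{document}
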